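# Consensus Halving with Single Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Consensus Halving problem, an interval has to be divided with $n$ cuts into two parts that each of $n$ agents considers equally valuable. Filos-Ratsikas, Hollender, Sotiraki and Zampetakis [EC'20] proved that this is PPA-complete when every agent is uniform on two intervals. They left open the *single-block* case, where every agent is uniform on one interval. For this case they gave polynomial-time algorithms that achieve error $1/2$ with $n$ cuts, or no error with $2n-O(1)$ cuts. We settle the complexity of the single-block case. It is PPA-complete for inverse-polynomial error, and it is polynomial-time solvable for every constant error. We also show that an exact solution with fewer than $3n/2$ cuts can be found in polynomial time. Our proofs build on the method that Schnider, Stalder and Weber developed for separable necklaces: describe cuts by labelling a walk graph, and find the labelling through an integer program of small treewidth.

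## 1 Introduction

A basic theorem of fair division is the *Hobby–Rice theorem* [HR65]. It says that for any $n$ probability densities on an interval, there are at most $n$ cuts such that the resulting pieces, handed out alternately to two parties, give each party half of every density. The task of finding these cuts is known as *Consensus Halving* [SS03], and its discrete counterpart is *Necklace Splitting*.

Since a solution always exists, both are total search problems. Consensus Halving was the first problem without a circuit in its input to be proven PPA-complete [FG18], and the PPA-hardness of Necklace Splitting and Ham Sandwich was derived from it [FG19]. This raises the question of how simple the densities can be before the hardness disappears. Filos-Ratsikas, Hollender, Sotiraki and Zampetakis [FHSZ23] showed that it persists when each density is uniform on two intervals. For densities that are uniform on a single interval, they found several algorithms but left the complexity open.

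An instance of this last case is just a list of $n$ intervals, each of which must be half positive and half negative. The known reductions let an agent read a value in one part of its support and write a value in another. An agent with a single block also values everything in between, so these gadgets are not available. We show that the problem is nevertheless PPA-complete. We also show that, unlike the general problem, it becomes tractable as soon as any constant error is allowed.

### 1.1 Results

We first fix the terminology. All densities are piecewise constant, are given explicitly by rational numbers, and vanish outside $[0,1]$. Rescaling the line changes nothing, so we use other intervals when convenient.

**Definition 1 (Splitting).** A *splitting with $k$ cuts* consists of points $s_1\le\dots\le s_k$ and a sign $\sigma\in\{-1,1\}$. Its *sign function* is $\chi(t)=\sigma\cdot(-1)^{|\{j\,:\,s_j<t\}|}$, and its *height function* is $F(t)=\int_0^t\chi$. It is an *$\varepsilon$-halving* of the probability densities $f_1,\dots,f_n$ if $|\int f_i\chi|\le\varepsilon$ for all $i$. A $0$-halving is called *exact*.

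Two coinciding cuts cancel, so allowing them gives no extra power.

**Definition 2 (Single blocks, tame densities).** A density is a *single block* if it is uniform on an interval $[a,b]$. More generally, let $[a,b]$ be the smallest interval outside of which a density $f$ vanishes, and let $\operatorname{Var}(f)$ be the sum of the absolute values of all its jumps, including those at $a$ and $b$. We call $f$ *$\tau$-tame* if $(b-a)\operatorname{Var}(f)\le\tau$.

A single block is $2$-tame. A single-peaked density whose maximum is at most $\rho$ times its average on $[a,b]$ is $2\rho$-tame. Our first result is an approximation scheme that uses no additional cuts.

**Theorem 3.** *Given $0<\varepsilon\le1$ and $n$ densities that are $\tau$-tame, an $\varepsilon$-halving with at most $n$ cuts can be found in time $(n\tau/\varepsilon)^{O(\tau/\varepsilon)}$ times a polynomial in the input size. In particular, for single blocks this takes polynomial time for every constant $\varepsilon>0$.*

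One can instead insist on exactness and relax the number of cuts.

**Theorem 4.** *An exact halving of $n$ single blocks with fewer than $3n/2$ cuts can be found in polynomial time.*

Our main result says that some relaxation is necessary.

**Theorem 5.** *Finding an exact halving of $n$ single blocks with at most $n$ cuts is PPA-complete. For every constant $0<\delta<1$, so is finding an $n^{-\delta}$-halving with at most $n+n^{1-\delta}$ cuts.*

Hence the scheme of Theorem 3 cannot be made fully polynomial unless $\mathsf{PPA}=\mathsf{FP}$.

### 1.2 Related Work

The closest work is [FHSZ23]. For single blocks it gives a polynomial-time algorithm for $\varepsilon=1/2$, an algorithm for every $\varepsilon$ when few blocks overlap, and a polynomial-time algorithm with $2n-\ell$ cuts for constant $\ell$. To our knowledge these were the best algorithms for single blocks, and no hardness result was known.

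With more blocks, even constant error is hard. Deligkas, Fearnley, Hollender and Melissourgos [DFHM22] proved PPA-completeness for all $\varepsilon<1/5$ with three blocks per agent. A recent preprint [Thr26] reaches all $\varepsilon<1/3$ with four blocks. For arbitrary densities, Alon and Graur [AG21] compute $\varepsilon$-halvings with $O(n\log(1/\varepsilon))$ cuts.

Walk graphs of necklaces were introduced by Borzechowski, Schnider and Weber [BSW23]. Schnider, Stalder and Weber [SSW24] used them to split $n$-separable necklaces in any prescribed proportions in polynomial time.

### 1.3 Proof Techniques

The key idea of [SSW24] is to postpone the exact positions of the cuts. One records only where cuts occur and which sign each edge of the walk graph receives. This labelling is found by an integer program with small domains, whose treewidth is bounded by grouping its variables around the vertices of a well-understood graph. The cuts are slid into place afterwards.

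For single blocks, the vertices of the walk graph are the agents, and its edges are the gaps between consecutive endpoints. A block $[a,b]$ is halved exactly when $F(a)=F(b)$. A labelling can therefore be realised if and only if a system of difference constraints on the walk graph is feasible. Theorem 4 follows by leaving a shortest $T$-join uncut.

The walk graph can have large treewidth. For Theorem 3 we therefore walk along the interval at all dyadic resolutions at once, and test each agent only at its own resolution. The resulting graph is planar and has logarithmic treewidth, as is familiar from hyperbolic tilings [KB20]. Logarithmic treewidth gives polynomial time only for domains of constant size, and naive rounding to such domains accumulates an error on every level. We avoid this by storing the binary digits of the height function. Binary expansions were used in programs of bounded treewidth by Bienstock and Muñoz [BM18].

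For Theorem 5 we build a comparator from four edges of the walk graph, and use it to reduce from Necklace Splitting. The outer layout follows [FG18, FG19, FHSZ23]: one region encodes a solution, most cuts are forced into gadgets, and the gadgets are repeated so that the remaining cuts cannot spoil many of them.

## 2 Preliminaries

It is convenient to describe single-block instances by words.

**Definition 6 (Walk graph).** A *weighted word* is a sequence of letters $w_0w_1\dots w_m$ with rational positions $0=t_0\le\dots\le t_m$, such that different occurrences of a letter have different positions. Its *walk graph* is the multigraph whose vertex set $V$ is the set of occurring letters, with an edge $e_j=w_{j-1}w_j$ of length $\ell_j=t_j-t_{j-1}$ for each $j\in[m]$. Its *blocks* are the intervals between consecutive occurrences of the same letter.

The walk graph is connected, and there are $m+1-|V|$ blocks. A splitting halves all blocks exactly if and only if $F(t_j)$ depends only on the letter $w_j$. Up to translation, every list of $n$ single blocks arises from a word with $n$ letters and $2n-1$ edges. To see this, sort the $2n$ endpoints, breaking ties arbitrarily, and write down the agent of each endpoint.

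**Definition 7 (Pattern, potential).** A *pattern* consists of a sign $\sigma_1$ and integers $k_1,\dots,k_m\ge0$. We put $\sigma_{j+1}=(-1)^{k_j}\sigma_j$. We say that $e_j$ *carries $k_j$ cuts*, and call it *uncut* if $k_j=0$. A *potential* for the pattern is a function $\varphi\colon V\to\mathbb R$ whose increments $\Delta_j=\varphi(w_j)-\varphi(w_{j-1})$ satisfy

$$|\Delta_j|\le\ell_j\ \text{ for all } j,\qquad \Delta_j=\sigma_j\ell_j\ \text{ whenever } e_j \text{ is uncut.}$$

Every splitting induces a pattern: $k_j$ counts its cuts in $[t_{j-1},t_j)$, and $\sigma_1=\chi(t_0)$. The next lemma goes in the other direction.

**Lemma 8.** *From a pattern and a potential $\varphi$, one can compute a splitting with $\sum_jk_j$ cuts such that $F(t_j)-F(t_{j-1})=\Delta_j$ for all $j$. This splitting halves all blocks of the word exactly.*

*Proof.* If $k_j\ge1$, put one cut at $t_{j-1}+(\ell_j+\sigma_j\Delta_j)/2\in[t_{j-1},t_j]$, and the other $k_j-1$ cuts at $t_j$. The height then changes along $e_j$ by
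$$\sigma_j\,\frac{\ell_j+\sigma_j\Delta_j}{2}-\sigma_j\,\frac{\ell_j-\sigma_j\Delta_j}{2}=\Delta_j.$$
Along an uncut edge it changes by $\sigma_j\ell_j=\Delta_j$. Thus $F(t_j)=\varphi(w_j)-\varphi(w_0)$ for all $j$. ∎

The *constraint digraph* of a pattern has the two arcs $w_{j-1}\to w_j$ and $w_j\to w_{j-1}$ for each $j$. Their weights are $\sigma_j\ell_j$ and $-\sigma_j\ell_j$ if $e_j$ is uncut, and both are $\ell_j$ otherwise. A potential is a function that increases along each arc by at most its weight. The standard theory of shortest paths gives the following.

**Observation 9.** *A pattern has a potential if and only if its constraint digraph has no simple directed cycle of negative weight. In that case a potential can be computed in polynomial time.*

As a consequence, sufficiently small errors can be removed.

**Lemma 10.** *Consider a weighted word with integer lengths whose blocks have total length $B$. If $\varepsilon B<1$, then the pattern induced by any $\varepsilon$-halving of the blocks has a potential.*

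*Proof.* Take a simple directed cycle in the constraint digraph. Each of its arcs leads from one position of the word to a neighbouring position, and its weight is at least the corresponding increase of $F$. At each letter on the cycle, we arrive at one occurrence and leave from a possibly different one. The heights of these two occurrences differ by at most $\varepsilon$ times the total length of the blocks of that letter. No letter is visited twice, so the cycle has weight at least $-\varepsilon B>-1$. Its weight is an integer and hence non-negative. ∎

## 3 Tractability of the Relaxed Problems

We first prove Theorem 4, which needs only the walk graph. The rest of the section proves Theorem 3.

### 3.1 Exact Halving with Additional Cuts

For a set $T$ of vertices, a *$T$-join* is a set of edges in which exactly the vertices of $T$ have odd degree. If the graph is connected, the lengths are non-negative and $|T|$ is even, then a $T$-join of minimum length exists and can be found in polynomial time [EJ73].

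*Proof of Theorem 4.* Represent the instance by a word with $n$ letters and $2n-1$ edges. Let $T$ be any set of $2\lfloor n/2\rfloor$ letters, and let $J$ be a shortest $T$-join in the walk graph. Every vertex of $T$ meets $J$, so $|J|\ge\lfloor n/2\rfloor$. For every cycle $Y$, the symmetric difference of $J$ and $Y$ is again a $T$-join. This gives the classical inequality $\ell(Y\cap J)\le\ell(Y\setminus J)$.

Choose the pattern with $\sigma_1=1$ that leaves $J$ uncut and has one cut on every other edge. A simple directed cycle of the constraint digraph may consist of the two arcs of one edge, in which case its weight is non-negative. Otherwise it follows a cycle $Y$ of the walk graph, and its weight is at least $\ell(Y\setminus J)-\ell(Y\cap J)\ge0$. Observation 9 and Lemma 8 yield an exact halving with at most $2n-1-\lfloor n/2\rfloor<3n/2$ cuts. ∎

### 3.2 Reducing to a Labelling Problem

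From now on, $f_1,\dots,f_n$ are $\tau$-tame densities on $[0,1]$, with intervals $[a_i,b_i]$ as in Definition 2. Necessarily $\tau\ge2$. Let $q$ be the smallest power of two with $q\ge12\tau/\varepsilon$, and put $\beta=2\tau/q\le\varepsilon/6$.

#### 3.2.1 The cell tree

A *cell of level $h$* is an interval $[j2^{-h},(j+1)2^{-h}]\subseteq[0,1]$ with integer $j$. Its *children* are its two halves. We divide a cell of level $h$ into $q$ *steps* of length $u_h=2^{-h}/q$, and call their $q+1$ endpoints the *marks* of the cell. Since $q$ is a power of two, each step is itself a cell of a deeper level.

The *level of agent $i$* is the integer $h$ with $b_i-a_i\le2^{-h}<2(b_i-a_i)$. By tameness,
$$u_h\operatorname{Var}(f_i)\le\beta. \tag{$*$}$$
We cover $[a_i,b_i]$ by one cell or two touching cells of level $h$, the *home cells* of agent $i$. The steps of all home cells are called *anchors*. There are at most $2qn$ of them.

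A cell is *inner* if it strictly contains an anchor. The *cell tree* $\mathcal T$ consists of $[0,1]$ and both children of every inner cell. It contains all home cells and anchors. Its cells that are not inner are its *leaves*, and they subdivide $[0,1]$. Every endpoint of a cell of $\mathcal T$ is an endpoint of a leaf. The size of $\mathcal T$ is polynomial in $q$ and the input size.

#### 3.2.2 The cell labelling problem

**Definition 11.** The integer program *Cell-Labelling* has the following variables:

- a label $d_e\in\{-1,0,1\}$ for each step $e$ of each cell of $\mathcal T$;
- a carry $c_{h,t}\in\{0,1\}$ for each $h$ and each point $t$ that is a mark of an inner cell of level $h$;
- a sign $\sigma_t\in\{-1,1\}$ for each endpoint $t$ of a leaf, and a count $k_I\in\{0,1,2\}$ for each leaf $I$.

It minimises $\sum_Ik_I$ subject to these constraints:

1. If $e=[t,t']$ is a step of an inner cell of level $h$, and $e',e''$ are the two halves of $e$, then
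$$d_{e'}+d_{e''}=2d_e+c_{h,t'}-c_{h,t}.$$
2. If $I=[t,t']$ is a leaf, then $\sigma_{t'}=(-1)^{k_I}\sigma_t$. If moreover $k_I=0$, then all steps of $I$ have label $\sigma_t$.
3. For each agent $i$ we have $\left|\sum_e d_e\int_ef_i\right|\le2\beta$, where $e$ ranges over the steps of the home cells of $i$.

The third constraint is justified by the following estimate, which we prove in Appendix A.

**Lemma 12.** *Let $p_0<\dots<p_r$ be points with spacing $u$, and let $f$ be a density vanishing outside $[p_0,p_r]$. Consider a splitting, and real numbers $G_0,\dots,G_r$ such that all differences $F(p_j)-G_j$ lie in one interval of length $\eta$. Then*
$$\left|\int f\chi-\sum_{j=1}^r\frac{G_j-G_{j-1}}{u}\int_{p_{j-1}}^{p_j}f\right|\le(u+\eta)\operatorname{Var}(f).$$

**Proposition 13.** *Cell-Labelling has a feasible solution of value at most $n$.*

*Proof.* By the Hobby–Rice theorem there is an exact halving with at most $n$ cuts. Let $F$ be its height function and put $g_h(t)=\lfloor F(t)/u_h\rfloor$. For a step $e=[t,t']$ of a cell of level $h$, set $d_e=g_h(t')-g_h(t)$. This lies in $\{-1,0,1\}$ because $F$ is $1$-Lipschitz. Set $c_{h,t}=g_{h+1}(t)-2g_h(t)\in\{0,1\}$. Both sides of constraint 1 then equal $g_{h+1}(t')-g_{h+1}(t)$.

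Set $\sigma_t=\chi(t)$. For a leaf $I=[t,t']$, let $k_I$ be the number of cuts in $[t,t')$. If this exceeds two, replace it by the number in $\{1,2\}$ of the same parity. If $k_I=0$, then $F$ has slope $\sigma_t$ throughout $I$, so every step of $I$ has label $\sigma_t$. Hence constraint 2 holds, and the value is at most $n$.

Finally, let agent $i$ have level $h$. Apply Lemma 12 to the marks $p_j$ of its home cells, with $G_j=u_hg_h(p_j)$ and $\eta=u_h$. Since $\int f_i\chi=0$, inequality $(*)$ gives constraint 3. ∎

**Proposition 14.** *From a feasible solution of value $k$, one can compute an $\varepsilon$-halving with $k$ cuts in time polynomial in the size of the program.*

*Proof.* We first define functions $H_h$ on the marks of the level-$h$ cells of $\mathcal T$, such that
$$H_h(t')-H_h(t)=u_hd_e\quad\text{for every step } e=[t,t'] \text{ of such a cell.}$$
For $h=0$, this rule and $H_0(0)=0$ determine $H_0$. Suppose $H_h$ is defined. For each mark $t$ of an inner cell of level $h$, set
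$$H_{h+1}(t)=H_h(t)+u_{h+1}c_{h,t}.$$
This depends only on $h$ and $t$, so touching cells agree on their common mark. The remaining marks of level $h+1$ are the midpoints of the steps $e=[t,t']$ of these inner cells. We give such a midpoint the value $H_{h+1}(t)+u_{h+1}d_{e'}$, where $e'$ is the left half of $e$. Constraint 1 says precisely that the right half then has the required increment as well.

For a mark $t$, let $H(t)=H_{h'}(t)$, where $h'$ is the deepest level at which $t$ is a mark of a cell of $\mathcal T$. Suppose $H_h(t)$ is defined too. Then $t$ is a multiple of $u_h$, so it is a mark of the ancestors of that cell at levels $h,\dots,h'-1$. These ancestors are inner, and therefore
$$0\le H(t)-H_h(t)\le u_{h+1}+\dots+u_{h'}<u_h. \tag{$**$}$$

For a leaf $I=[t,t']$ of level $h$, put $\Delta_I=H_h(t')-H_h(t)$. We have $|\Delta_I|\le|I|$, and by constraint 2 we have $\Delta_I=\sigma_t|I|$ if $k_I=0$. Apply Lemma 8 to a word with a different letter at each endpoint of a leaf. We obtain a splitting with $k$ cuts whose height $F$ changes by $\Delta_I$ along each leaf $I$. By $(**)$, the function $F-H$ changes by at most $|I|/q$ between the endpoints of $I$.

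Now let agent $i$ have level $h$. The marks of its home cells are endpoints of anchors, and hence of leaves. The leaves between two such marks have total length at most $2\cdot2^{-h}$. So the values of $F-H$ on these marks lie in an interval of length $2u_h$. By $(**)$, the values of $F-H_h$ lie in an interval of length $3u_h$. Lemma 12, inequality $(*)$ and constraint 3 give
$$\left|\int f_i\chi\right|\le4\beta+2\beta\le\varepsilon.\qquad∎$$

### 3.3 Structure of the Cell Graph

The *cell graph* has vertex set $\mathcal T$. Two cells are adjacent if one is a child of the other, if they touch and have the same level, or if they are touching leaves. To bound its treewidth we use the following theorem.

**Theorem 15** ([RS84]; see [Epp99] for the algorithm). *If some vertex of a planar graph is within distance $r$ of all vertices, then a tree decomposition of width at most $3r+1$ can be computed in polynomial time.*

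**Proposition 16.** *A tree decomposition of the cell graph of width $O(\log(qn))$ can be computed in time polynomial in $|\mathcal T|$.*

*Proof.* Add a vertex $z$ adjacent to all leaves. We claim that the resulting graph is planar. Draw a cell of level $h$ with midpoint $x$ at $(x,-h)$. Draw the edges to children, and the edges between touching cells of equal level, as straight segments. These segments do not cross.

From each leaf $I$, draw a vertical segment down to a horizontal line below the whole drawing. It crosses nothing, because no other cell of $\mathcal T$ at the same or a deeper level meets the interior of $I$. Join consecutive feet of these segments along the line, and join all feet to $z$, placed below the line. Contracting the vertical segments gives our graph, possibly with parallel edges. This proves the claim.

Starting from any cell, repeatedly move to a child that contains at most half of the anchors contained in the current cell. A cell containing no anchor is a leaf, so we reach a leaf after at most $\log_2(2qn)+1$ moves. Thus every cell is within distance $\log_2(2qn)+2$ of $z$. Apply Theorem 15 and delete $z$ from all bags. ∎

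### 3.4 Solving the Labelling Problem

The *primal graph* of a program has the variables as vertices, two of them being adjacent if they occur in a common constraint. We use the standard dynamic program that stores, for each assignment to a bag, its best extension to the subtree below.

**Theorem 17** ([BB72]; see also [JK15]). *Consider a program with a linear objective, domains of size at most three, and constraints that can be checked in polynomial time. Given a tree decomposition of its primal graph of width $w$, an optimal solution can be found in time $2^{O(w)}$ times a polynomial in the size of the input.*

*Proof of Theorem 3.* As in [SSW24], we group the variables around the vertices of a simpler graph. For a cell $I\in\mathcal T$, let $X_I$ contain the labels of its steps. If $I$ is inner and has level $h$, add the carries $c_{h,t}$ at its marks. If $I$ is a leaf, add $k_I$ and the signs at its two endpoints. Then $|X_I|\le2q+1$.

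Take the decomposition from Proposition 16, and in every bag replace each cell $I$ by $X_I$. We check that this is a tree decomposition of the primal graph.

Each variable belongs either to one set $X_I$ or to the sets of two adjacent cells. In the second case, the bags containing it form the union of two intersecting subtrees. In both cases these bags are connected.

Each instance of constraint 1 involves a cell and one of its children, since $q$ is even. Constraint 2 involves one leaf. Constraint 3 involves one cell or two touching cells of equal level. So the variables of every constraint lie in a common bag.

The decomposition has width $O(q\log(qn))$. By Theorem 17 we can solve Cell-Labelling in time $(qn)^{O(q)}$ times a polynomial in the input size, where $q=O(\tau/\varepsilon)$. The optimum is at most $n$ by Proposition 13, and Proposition 14 turns an optimal solution into the desired splitting. ∎

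## 4 PPA-Completeness of the Search Problem

We turn to Theorem 5. Finding an $\varepsilon$-halving of $n$ piecewise constant densities with $n$ cuts is in PPA, also for inverse-exponential $\varepsilon$ [FFGZ18, FG18]. For single blocks the exact problem reduces to this one: scale the endpoints to integers, choose $\varepsilon$ as in Lemma 10, and apply Observation 9 and Lemma 8. It remains to prove hardness, for which we reduce from the following problem.

**Theorem 18** ([FG19]). *The following problem is PPA-complete. Given a sequence of $N$ beads in $\kappa$ colours, each colour occurring a positive even number of times, find signs $y_1,\dots,y_N\in\{-1,1\}$ with at most $\kappa$ sign changes such that the signs of each colour sum to zero.*

Fix such a necklace, and put
$$R=3\kappa,\qquad M=RN^2+N+2.$$

### 4.1 The Comparator

A *comparator* with *input* $x$, *reference* $r$, *output* $o$ and integer *gain* $L\ge1$ is the subword
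$$x\ \xrightarrow{\;M\;}\ a\ \xrightarrow{\;M+L-1\;}\ o\ \xrightarrow{\;L\;}\ r\ \xrightarrow{\;M\;}\ a.$$
The numbers are the edge lengths, and the *auxiliary letter* $a$ occurs nowhere else. The first two edges form the *first half* of the comparator, and the last two form the *second half*. A comparator is *clean* in a pattern if each half carries exactly one cut. A numerical example is given in Appendix B.

**Lemma 19.** *Consider a pattern with potential $\varphi$, and a comparator for which $X=\varphi(x)-\varphi(r)$ satisfies $|X|\le2M-2$. Let $W=\varphi(o)-\varphi(r)$.*

*(i) Each half of the comparator carries at least one cut.*

*(ii) If the comparator is clean and $X\ne0$, then $L-1\le-\operatorname{sgn}(X)\,W\le L$.*

*Proof.* Let $A=\varphi(a)-\varphi(r)$. The four edges give
$$|A-X|\le M,\qquad|W-A|\le M+L-1,\qquad|W|\le L,\qquad|A|\le M.$$
If the first half is uncut, then $|W-X|=2M+L-1$. This contradicts $|W|+|X|\le L+2M-2$. If the second half is uncut, then $|A-W|=M+L$, which contradicts the second inequality. This proves (i).

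Statement (ii) is invariant under negating the potential and all signs. We may thus assume that the first half starts with sign $-1$. The second half then starts with sign $+1$. In each half, one of the two edges is uncut. Hence
$$\big(A=X-M\ \text{ or }\ W=A+M+L-1\big)\quad\text{and}\quad\big(W=-L\ \text{ or }\ A=-M\big).$$
If $X>0$, then $A\ge X-M>-M$, so $W=-L$. If $X<0$, then $A\ge-M>X-M$, so $W=A+M+L-1\ge L-1$. Together with $|W|\le L$, this proves (ii). ∎

The conclusion does not depend on the sign with which the comparator is entered. Additional cuts elsewhere in the word therefore do not disturb it.

### 4.2 The Construction

The word starts with distinct letters $v_0v_1\dots v_N$, joined by edges of length $1$. The edge $e_j=v_{j-1}v_j$ represents bead $j$.

For each colour, say with $N'$ beads, we introduce a *ring* of letters $p_0,p_1,\dots,p_{RN'}$. Here $p_0=p_{RN'}=v_0$, and the other letters are new. We assign the indices $1,\dots,RN'$ to the beads of this colour, $R$ indices to each bead. For an index $s$ assigned to bead $j$, we take a new letter $g$ and form a *copier*, which consists of two comparators:

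| | input | reference | output | gain |
|---|---|---|---|---|
| first comparator | $v_j$ | $v_{j-1}$ | $g$ | $M$ |
| second comparator | $g$ | $p_{s-1}$ | $p_s$ | $N$ |

There are $Z=2RN$ comparators in total. We append them to the word in any order, each preceded by an edge of length $4M$, its *link*.

The word has $N+5Z$ edges. It has $N+1$ letters $v_j$, $Z$ auxiliary letters, $RN$ letters $g$, and $RN-\kappa$ new ring letters. The number of blocks is thus
$$n=(N+5Z+1)-(N+1+2Z-\kappa)=3Z+\kappa.$$

Since $N\ge2$, we have $M\le4\kappa N^2$. The word has length at most $N+9MZ\le217\kappa^2N^3$, which is less than $n^3$ because $n\ge18\kappa N$. So the blocks have total length less than $n^4$, and the instance can be built in polynomial time.

### 4.3 Recovering a Splitting of the Necklace

**Proposition 20.** *From an $n^{-4}$-halving of these $n$ blocks with at most $n$ cuts, a solution for the necklace can be computed in polynomial time.*

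*Proof.* By Lemma 10, the induced pattern has a potential $\varphi$. We normalise it so that $\varphi(v_0)=0$.

*Locating the cuts.* The following bounds use only the edge lengths, so they hold wherever the cuts are. We have $|\varphi(v_j)|\le N$. Consecutive ring letters are joined by an edge of length $N$, so $|\varphi(p)|\le RN^2$ for every ring letter $p$. In particular,
$$|\varphi(v_j)-\varphi(p)|\le M-2. \tag{$\dagger$}$$
Each letter $g$ is joined to some $v_{j-1}$ by an edge of length $M$. Hence $|X|\le1$ in the first comparator of a copier, and $|X|\le2M-2$ in the second. Lemma 19 therefore applies to all comparators.

Each auxiliary letter is joined to its reference by an edge of length $M$. It follows that $|\varphi|<2M$ on all letters, so no link can be uncut.

The links and the halves of the comparators thus account for $3Z$ cuts, and at most $\kappa$ cuts remain. Consequently the bead edges carry at most $\kappa$ cuts in total, and at most $\kappa$ copiers contain a comparator that is not clean.

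*Copying the signs.* Let bead $j$ be uncut, so that $\varphi(v_j)-\varphi(v_{j-1})=\sigma_j$. Consider a copier of this bead in which both comparators are clean. By Lemma 19,
$$\sigma_j\big(\varphi(g)-\varphi(v_{j-1})\big)\le-(M-1).$$
By $(\dagger)$, the difference $\varphi(g)-\varphi(p_{s-1})$ is then non-zero and has sign $-\sigma_j$. Applying Lemma 19 to the second comparator gives
$$\big|\varphi(p_s)-\varphi(p_{s-1})-\sigma_jN\big|\le1.$$

*Summing around a ring.* Fix a colour. Let $U$ be the number of its beads that carry a cut, and let $S$ be the sum of $\sigma_j$ over its uncut beads. The increments of $\varphi$ around its ring sum to zero, and each has absolute value at most $N$.

The cut beads own $RU$ of these increments. An increment owned by an uncut bead $j$ differs from $\sigma_jN$ by at most $1$, apart from at most $\kappa$ exceptions, where it differs by at most $2N$. Therefore
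$$RN\,|S|\le RNU+RN+2N\kappa,\qquad\text{that is,}\qquad|S|\le U+\tfrac53.$$
The colour has an even number of beads, so $S$ and $U$ have the same parity. Hence $|S|\le U$.

*Assigning the beads.* Put $y_j=\sigma_j$ for every uncut bead. Since $|S|\le U$ and $S\equiv U\pmod2$ for each colour, we can give signs $y_j$ to the cut beads so that every colour sums to zero.

The triple $\sigma_j,y_j,\sigma_{j+1}$ has no sign change if $k_j=0$, one sign change if $k_j=1$, and never more than two. So the sequence $\sigma_1,y_1,\sigma_2,\dots,y_N,\sigma_{N+1}$ has at most $k_1+\dots+k_N\le\kappa$ sign changes. The same bound holds for its subsequence $y_1,\dots,y_N$. ∎

*Proof of Theorem 5.* Membership was shown at the start of this section, and Proposition 20 gives hardness of the exact problem. For the second statement we use the copying argument of [FFGZ18, FHSZ23]. Let $n_0$ be the number of blocks constructed above. Place $r=n_0^{\lceil4/\delta\rceil}$ copies of the instance on disjoint intervals, giving $n=rn_0$ blocks. Then $n^{-\delta}\le n_0^{-4}$ and $n^{1-\delta}<r$. An $n^{-\delta}$-halving with at most $n+n^{1-\delta}$ cuts therefore has at most $n_0$ cuts in some copy. Proposition 20 applies to that copy. ∎

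## 5 Conclusion and Further Directions

Consensus Halving with single blocks is PPA-complete, admits a polynomial-time approximation scheme, and can be solved exactly in polynomial time with fewer than $3n/2$ cuts.

Two quantitative gaps remain. The exponent in Theorem 3 grows with $1/\varepsilon$, and we do not know whether a running time of $g(\varepsilon)$ times a fixed polynomial is possible for some function $g$. For exact halvings, our results leave open the range between $n+n^{1-\delta}$ and $3n/2$ cuts. The proof of Theorem 4 chooses the uncut edges so that *every* assignment of signs to them is feasible. Only one assignment is needed, so a more careful choice might save further cuts.

## References

[AG21] N. Alon, A. Graur. Efficient splitting of necklaces. ICALP 2021.

[BB72] U. Bertelè, F. Brioschi. *Nonserial Dynamic Programming.* Academic Press, 1972.

[BM18] D. Bienstock, G. Muñoz. LP formulations for polynomial optimization problems. *SIAM J. Optim.* 28, 2018.

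[BSW23] M. Borzechowski, P. Schnider, S. Weber. An FPT algorithm for splitting a necklace among two thieves. ISAAC 2023.

[DFHM22] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Constant inapproximability for PPA. STOC 2022. arXiv:2201.10011.

[EJ73] J. Edmonds, E. L. Johnson. Matching, Euler tours and the Chinese postman. *Math. Program.* 5, 1973.

[Epp99] D. Eppstein. Subgraph isomorphism in planar graphs and related problems. *J. Graph Algorithms Appl.* 3, 1999.

[FFGZ18] A. Filos-Ratsikas, S. K. S. Frederiksen, P. W. Goldberg, J. Zhang. Hardness results for consensus-halving. MFCS 2018. arXiv:1609.05136.

[FG18] A. Filos-Ratsikas, P. W. Goldberg. Consensus halving is PPA-complete. STOC 2018. arXiv:1711.04503.

[FG19] A. Filos-Ratsikas, P. W. Goldberg. The complexity of splitting necklaces and bisecting ham sandwiches. STOC 2019.

[FHSZ23] A. Filos-Ratsikas, A. Hollender, K. Sotiraki, M. Zampetakis. Consensus-halving: Does it ever get easier? *SIAM J. Comput.* 52, 2023. Preliminary version in EC 2020. arXiv:2002.11437.

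[HR65] C. R. Hobby, J. R. Rice. A moment problem in $L_1$ approximation. *Proc. Amer. Math. Soc.* 16, 1965.

[JK15] B. M. P. Jansen, S. Kratsch. A structural approach to kernels for ILPs: Treewidth and total unimodularity. ESA 2015.

[KB20] S. Kisfaludi-Bak. Hyperbolic intersection graphs and (quasi)-polynomial time. SODA 2020.

[RS84] N. Robertson, P. D. Seymour. Graph minors III: Planar tree-width. *J. Combin. Theory Ser. B* 36, 1984.

[SS03] F. W. Simmons, F. E. Su. Consensus-halving via theorems of Borsuk–Ulam and Tucker. *Math. Social Sci.* 45, 2003.

[SSW24] P. Schnider, L. Stalder, S. Weber. Unfairly splitting separable necklaces. arXiv:2408.17126, 2024.

[Thr26] The PPA-hardness threshold for consensus halving. Preprint, arXiv:2612.46886.

## A Proof of Lemma 12

Let $\bar f_j$ be the average of $f$ on $[p_{j-1},p_j]$, and put $\bar f_0=\bar f_{r+1}=0$. On $(p_{j-1},p_j)$, the quantity $|f-\bar f_j|$ is at most the sum of the absolute jumps of $f$ inside this interval. Since $|\chi|=1$,
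$$\left|\int f\chi-\sum_{j=1}^r\bar f_j\big(F(p_j)-F(p_{j-1})\big)\right|\le u\operatorname{Var}(f).$$
Averaging does not increase the variation:
$$\sum_{j=0}^r|\bar f_{j+1}-\bar f_j|\le\frac1u\int_0^u\sum_{j=0}^r|f(p_j+t)-f(p_j+t-u)|\,dt\le\operatorname{Var}(f).$$
Let $E_j=F(p_j)-G_j$. Adding a constant to all $G_j$ does not change the statement, so we may assume $|E_j|\le\eta$. Summation by parts gives
$$\left|\sum_{j=1}^r\bar f_j(E_j-E_{j-1})\right|=\left|\sum_{j=0}^rE_j(\bar f_j-\bar f_{j+1})\right|\le\eta\operatorname{Var}(f).$$
Adding the first and the last estimate proves the lemma. ∎

## B Example of the Comparator

Take $M=3$ and $L=2$. The letters $x,a,o,r,a$ are then at positions $0,3,7,9,12$, and the auxiliary letter contributes the block $[3,12]$. The table shows clean splittings that start with sign $-1$. Heights are measured relative to the reference $r$.

| input $X$ | cuts | auxiliary $A$ | output $W$ |
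|---|---|---|---|
| $1$ | $5$ and $9.5$ | $-2$ | $-2$ |
| $0$ | $3.5-W/2$ and $8-W/2$ | $-3$ | any value in $[-2,1]$ |
| $-1$ | $2.5$ and $7.5$ | $-3$ | $1$ |

When $X=0$, the two cuts can slide together, which moves the output and leaves the input unchanged. For $X\neq0$, the output stays at one end of its range. This is how the comparator amplifies a small difference, even though every height function has slope $\pm1$.
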